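\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A.\arabic{lemmaA}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\dist{{\rm dist}}
\def\R{\mathbb{R}}
\def\H{{\rm H}}
\def\V{{\rm V}}
\def\HH{{\mathcal H}}
\def\X{{\mathcal X}}
\def\M{{\mathcal M}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\K{{\mathcal K}}
\def\T{{\mathcal T}}
\def\BB{{\mathbb B}}
\def\KK{{\mathbb K}}
\def\SSS{{\mathbb S}}
\def\A{{\mathfrak A}}
\def\EE{{\mathfrak E}}
\def\LL{{\mathfrak L}}
\def\m{{\mathsf m}}
\def\Av{{\mathsf M}}
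\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\x{\boldsymbol{x}}

\title[Sharp conditions for attractors in viscoelasticity]
{Sharp conditions for the existence of attractors\\
for nonlinear viscoelastic equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semigroup generated, in the past history setting and on a
bounded domain of $\R^3$, by the equation
\begin{align*}
|\pt u|^\rho\partial_{tt}u-\Delta\partial_{tt}u-\alpha\Delta\pt u
&-\Big(1+\int_0^\infty\mu(s)\,\d s\Big)\Delta u\\
&+\int_0^\infty\mu(s)\Delta u(t-s)\,\d s+f(u)=h.
\end{align*}
We determine all $\rho\geq0$, $\alpha\geq0$ and nonincreasing summable kernels
$\mu$ for which the global attractor exists for every $h\in L^2$ and every
dissipative $f$ of at most quintic growth. The conditions are that $\rho\leq4$,
that the tail integral of $\mu$ be dominated by $\mu$ and, if $\alpha=0$, that
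$\mu$ not be a step function with all its jumps on a lattice. Under these
conditions there is also an exponential attractor of optimal regularity.
In particular, this settles the critical case $\rho=4$, left open by Conti,
Marchini and Pata.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model system}
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $\rho\geq0$ and
$\alpha\geq0$. This paper deals with the longtime behavior of the system
\begin{equation}
\label{SYS}
\begin{cases}
\displaystyle
|\pt u|^\rho\partial_{tt}u-\Delta\partial_{tt}u-\alpha\Delta\pt u
-\Delta u-\int_0^\infty\mu(s)\Delta\eta(s)\,\d s+f(u)=h,\\
\pt\eta=-\partial_s\eta+\pt u.
\end{cases}
\end{equation}
Here $u=u(\x,t)$ vanishes on $\partial\Omega$, while $\eta=\eta^t(\x,s)$, with
$s\in\R^+=(0,\infty)$, vanishes as $s\to0$. The values $(u_0,v_0,\eta_0)$ of
$(u,\pt u,\eta)$ at $t=0$ are given. The unknown $\eta$ is the history variable
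of Dafermos \cite{DAF}, formally equal to $u(t)-u(t-s)$. The system models a
viscoelastic body whose density depends on the velocity.

We call the pair $(f,h)$ {\it admissible} if $h\in L^2(\Omega)$, $f(0)=0$ and
\begin{gather}
\label{GROW}
|f(u)-f(v)|\leq c|u-v|(1+|u|^4+|v|^4),\\
\label{DISS}
\liminf_{|u|\to\infty}\frac{f(u)}{u}>-\lambda_1,
\end{gather}
where $\lambda_1$ is the lowest Dirichlet eigenvalue of $-\Delta$.
The kernel $\mu:\R^+\to[0,\infty)$ is any nonincreasing summable function.
We take it right-continuous and write $\kappa=\int_0^\infty\mu(s)\,\d s$.

\begin{definition}
The kernel $\mu$ is {\it arithmetic} if, for some $\ell>0$, it is constant on
each interval $(j\ell,(j+1)\ell)$, $j=0,1,\dots$. This includes $\mu\equiv0$.
\end{definition}

The dynamics will be seen to depend on the following three conditions.
\begin{itemize}
\item[(C1)] $\rho\leq4$.
\item[(C2)] There is $\Theta>0$ such that
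$\int_s^\infty\mu(y)\,\d y\leq\Theta\mu(s)$ for all $s>0$.
\item[(C3)] Either $\alpha>0$, or $\mu$ is not arithmetic.
\end{itemize}

\subsection{Earlier contributions}
The decay of solutions to the Volterra form of \eqref{SYS} with $f=h=0$ has been
studied extensively since the work of Cavalcanti, Domingos Cavalcanti and
Ferreira \cite{CCF}. A global attractor was first obtained by Ara\'ujo, Ma and
Qin \cite{AMQ}, for $\alpha>0$, $\rho\in(1,2]$, $f$ at most cubic and
$\mu'+\delta\mu\leq0$. Conti, Marchini and Pata proved well-posedness for all
$\rho\in[0,4]$ in \cite{CMP}. In \cite{CMP2}, which is our starting point, they
treated the case $\alpha=1$ under (C2), \eqref{GROW} and a dissipation
hypothesis that implies \eqref{DISS}. They found an absorbing set for
$\rho\leq4$ and a global attractor of optimal regularity for $\rho<4$, and they
left the existence of the attractor for $\rho=4$ as an open problem.
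Later, Conti, Ma, Marchini and Seminario Huertas \cite{CMMS} showed that, for
suitable kernels, the regular attractor persists when $\alpha=0$, again for
$\rho<4$. To our knowledge, the case $\rho=4$ has remained open, with or
without the strong damping.

The obstruction is the following. In \cite{CMP2} the term
$|\pt u|^\rho\partial_{tt}u$ is handled as a source, which gains
$\min\{\frac13,\frac{4-\rho}2\}$ derivatives at each step. At $\rho=4$ there is
no gain at all.

In linear viscoelasticity, the necessity of (C2) for uniform decay and the
possibility of resonances for step kernels are known from Chepyzhov and Pata
\cite{CHEP}. For the semilinear viscoelastic wave equation (constant density,
no term $\Delta\partial_{tt}u$), exponential attractors were constructed by
Danese, Geredeli and Pata \cite{DGP}.

\subsection{The result}
For every $\rho\geq0$, system \eqref{SYS} generates a semigroup $S(t)$ on the
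space of data of finite energy, which for $\rho\leq4$ is the phase space of
\cite{CMP2}.

\begin{theorem}
\label{MAIN}
The semigroup $S(t)$ has a global attractor for every admissible pair $(f,h)$
if and only if {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold. In that case, the global
attractor has finite fractal dimension and is contained in an exponential
attractor of optimal regularity.
\end{theorem}

The theorem goes beyond the results recalled above in four respects.
\begin{itemize}
\item The density and the nonlinearity $f$ may be critical at the same time,
even when the memory is the only source of dissipation.
\smallskip
\item The exponent $4$ is an exact threshold. For $\rho>4$ there is no global
attractor, whatever $\alpha$, $\mu$, $f$ and $h$ are.
\smallskip
\item For $\alpha=0$ the class of kernels is the largest possible, and it
contains kernels with $\mu'=0$ almost everywhere. For instance,
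$\mathbf 1_{(0,1)}+\mathbf 1_{(0,\sqrt2)}$ is allowed, whereas
$\mathbf 1_{(0,1)}+\mathbf 1_{(0,2)}$ is not.
\smallskip
\item Finite dimension and exponential attractors are obtained for all
$\rho\in[0,4]$, with $f$ only locally Lipschitz and no lower bound on $f'$.
\end{itemize}

The proof of sufficiency has two main steps. First, before any compactness of
the semigroup is known, we show that bounded families of trajectories spend
most of their time near the equilibria. Second, we replace the velocity by the
momentum, which makes the system semilinear and removes $\partial_{tt}u$ from
the estimates. Both critical terms then act as potentials that are small in
$L^{3/2}$ on time average, up to bounded remainders. The use of smallness on
average in a Gronwall argument comes from earlier work on critical wave
equations, notably that of Pata and Zelik \cite{PZe}. The exponential attractor
is built along the lines of \cite{CL,EMZ,FGMZ}.

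\subsection*{Plan of the paper}
Section~\ref{SecFS} fixes the notation and Section~\ref{SecGS} constructs the
semigroup. The estimate on time averages is proved in Section~\ref{SecABS}.
Section~\ref{SecMS} gives the detailed form of Theorem~\ref{MAIN}. Sufficiency
is proved in Sections~\ref{SecMOM}--\ref{SecEXP} and necessity in
Section~\ref{SecNEC}. Three auxiliary lemmas are deferred to the Appendix.

\section{Functional Setting}
\label{SecFS}

\noindent
Let $A=-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$. For $r\in\R$, let
$\H^r={\rm Dom}(A^{r/2})$, with inner product $\l\cdot,\cdot\r_r$ and norm
$\|u\|_r=\|A^{r/2}u\|_{L^2}$. We set
$$\M^r=L^2_\mu(\R^+;\H^{1+r}),\qquad \HH^r=\H^{1+r}\times\H^{1+r}\times\M^r.$$
The index $r=0$ is dropped, and $\l\cdot,\cdot\r$ also denotes duality pairings.
Elements of $\H^{1+r}$ are identified with constant functions in $\M^r$.
The space of data of finite energy is
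$$\X=\H^1\times\V\times\M,\qquad\text{where}\qquad\V=\H^1\cap L^{\rho+2}(\Omega).$$
Under (C1) we have $\X=\HH$, with equivalent norms.

Let $\m=-\d\mu$ be the positive Borel measure on $\R^+$ such that
$\m((s,\infty))=\mu(s)$. The proper closed subgroups of $\R$ are $\{0\}$ and the
lattices $\ell\mathbb Z$. Hence
\begin{equation}
\label{GROUP}
\begin{gathered}
\text{if $\mu$ is not arithmetic, the only closed subgroup of $\R$}\\
\text{containing the support of $\m$ is $\R$ itself.}
\end{gathered}
\end{equation}
The right translations, given by $(\Sigma(t)\eta)(s)=\eta(s-t)$ for $s>t$ and
$(\Sigma(t)\eta)(s)=0$ for $s\leq t$, form a strongly continuous contraction
semigroup on $\M$. The next fact is known (cf.\ \cite{CHEP}).

\begin{lemma}
\label{SHIFT}
If {\rm(C2)} holds, then $\mu(t)$ and $\|\Sigma(t)\|$ decay exponentially as
$t\to\infty$. Otherwise, $\|\Sigma(t)\|=1$ for all $t\geq0$.
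\end{lemma}

\begin{proof}
The number $\|\Sigma(t)\|^2$ is the least $\vartheta\geq0$ such that
$\mu(s+t)\leq\vartheta\mu(s)$ for all $s>0$. Condition (C2) gives
$t\mu(s+t)\leq\Theta\mu(s)$, so $\vartheta\leq\frac12$ for $t=2\Theta$.
Conversely, if $\vartheta<1$ for some $t>0$, then
$$\int_s^\infty\mu(y)\,\d y\leq t\sum_{j\geq0}\mu(s+jt)\leq\frac{t}{1-\vartheta}\,\mu(s),$$
which is (C2).
\end{proof}

\subsection*{Notation}
The pair $(f,h)$ is always admissible. The letter $c$ denotes a constant that
may change from line to line. It may depend on the equation and on the bounded
set of data under consideration, but not on time or on the particular datum.
We write $\dist$ for the Hausdorff semidistance in $\HH$.

\section{The Gradient System}
\label{SecGS}

\noindent
Put
$$g(v)=\frac{|v|^\rho v}{\rho+1},\qquad P(v)=Av+g(v),$$
and, for $z=(u,v,\eta)$,
$$\Phi(z)=\alpha Av+Au+\int_0^\infty\mu(s)A\eta(s)\,\d s+f(u)-h.$$
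By \eqref{GROW}, the map $\Phi:\HH\to\H^{-1}$ is Lipschitz on bounded sets.
Under (C1), so is $P:\H^1\to\H^{-1}$. The first equation of \eqref{SYS} reads
$\pt P(\pt u)=-\Phi$. Accordingly, a {\it solution} is a function
$z=(u,v,\eta)\in\C([0,\infty),\X)$ satisfying
\begin{equation}
\label{INT}
\begin{cases}
u(t)=u_0+\int_0^tv(\tau)\,\d\tau,\\
\noalign{\vskip1mm}
P(v(t))=P(v_0)-\int_0^t\Phi(z(\tau))\,\d\tau\quad\text{in }\V^*,\\
\noalign{\vskip1mm}
\eta^t=\Sigma(t)\eta_0+\int_0^t\Sigma(t-\tau)v(\tau)\,\d\tau.
\end{cases}
\end{equation}
Given the first line, the third is equivalent to
\begin{equation}
\label{REP}
\eta^t(s)=u(t)-u(t-s),\qquad\text{where}\quad u(-s):=u_0-\eta_0(s)\quad\text{for }s>0.
\end{equation}
With $F(u)=\int_0^uf(y)\,\d y$, we define the kinetic and potential energies
$$\T(v)=\frac12\|v\|_1^2+\frac1{\rho+2}\|v\|_{L^{\rho+2}}^{\rho+2},\qquad
W(u)=\frac12\|u\|_1^2+\int_\Omega F(u)\,\d\x-\l h,u\r,$$
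and the total energy
$$\LL(z)=\T(v)+W(u)+\frac12\|\eta\|_\M^2.$$
By \eqref{DISS}, there is $\nu\in(0,1)$ such that
\begin{equation}
\label{LOW}
\min\{f(y)y,\,2F(y)\}\geq-\lambda_1(1-\nu)y^2-c,\quad\forall y\in\R.
\end{equation}
Thus the sublevel sets of $\LL$ are bounded in $\X$. Moreover, $\LL$ is
continuous on $\X$ and bounded on bounded sets.

Since we need all $\rho\geq0$ and the exact form of the dissipation, we include
a proof of well-posedness.

\begin{theorem}
\label{WP}
For every $z_0\in\X$ there is a unique solution $z(t)=S(t)z_0$. It satisfies
\begin{equation}
\label{EN}
\LL(z(t))+\int_0^tD(\tau)\,\d\tau=\LL(z_0),
\end{equation}
where
$$D(t)=\alpha\|v(t)\|_1^2+\frac12\int_{\R^+}\|u(t)-u(t-s)\|_1^2\,\d\m(s).$$
For $z_0$ in a bounded subset of $\X$ and $t,\tau\geq0$,
\begin{equation}
\label{UNI}
\|z(t)\|_\X+\int_0^\infty D(y)\,\d y\leq c,\qquad\|v(t)-v(\tau)\|_1\leq c|t-\tau|.
\end{equation}
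\end{theorem}

\begin{proof}
The map $P:\V\to\V^*$ is the derivative of a strictly convex functional of
superlinear growth on a reflexive space, so it is a bijection. For some
$c_\rho>0$,
$$\l P(v)-P(\tilde v),v-\tilde v\r\geq\|v-\tilde v\|_1^2+c_\rho\|v-\tilde v\|_{L^{\rho+2}}^{\rho+2}.$$
Therefore, whenever $P(v)-P(\tilde v)\in\H^{-1}$,
\begin{equation}
\label{MON}
\|v-\tilde v\|_1^2+c_\rho\|v-\tilde v\|_{L^{\rho+2}}^{\rho+2}\leq\|P(v)-P(\tilde v)\|_{-1}^2.
\end{equation}
So $q\mapsto v=P^{-1}(P(v_0)+q)$ is $1$-Lipschitz from $\H^{-1}$ into $\H^1$, and
continuous into $\V$. In the unknown $(u,q,\eta)\in\H^1\times\H^{-1}\times\M$,
system \eqref{INT} is an integral equation whose nonlinearity is Lipschitz on
bounded sets. The contraction principle gives a unique solution on an interval
whose length depends only on a bound for $\|z_0\|_\HH$.

We prove \eqref{EN} on this interval. Since $g'\geq0$, the integral
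$\int_b^ayg'(y)\,\d y$ is at least $b[g(a)-g(b)]$ and at most $a[g(a)-g(b)]$.
It follows that
$$\l P(v)-P(\tilde v),\tilde v\r\leq\T(v)-\T(\tilde v)\leq\l P(v)-P(\tilde v),v\r.$$
As $q$ is $\C^1$ in $\H^{-1}$ and $v$ is continuous in $\H^1$, taking difference
quotients yields $\frac{\d}{\d t}\T(v)=-\l\Phi(z),v\r$. Hence
\begin{equation}
\label{EN1}
\frac{\d}{\d t}\big[\T(v)+W(u)\big]=-\alpha\|v\|_1^2-\l\eta,v\r_\M.
\end{equation}
Next, let
$$I_s(t)=\int_0^s\|\eta^t(y)\|_1^2\,\d y=\int_{t-s}^t\|u(t)-u(y)\|_1^2\,\d y.$$
By Tonelli's theorem, $\int I_s(t)\,\d\m(s)=\|\eta^t\|_\M^2$. In particular,
$I_s(0)<\infty$ for $\m$-almost every $s$. For such $s$ the function $I_s$ is
absolutely continuous, and
$$I_s'(t)=-\|u(t)-u(t-s)\|_1^2+2\int_0^s\l\eta^t(y),v(t)\r_1\,\d y.$$
Integrate this identity in time and against $\frac12\d\m(s)$, and add the time
integral of \eqref{EN1}. This gives \eqref{EN}. Global existence and the first
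bound in \eqref{UNI} follow. The second bound comes from \eqref{INT} and
\eqref{MON}.
\end{proof}

If $\rho\leq4$, then \eqref{UNI} and the chain rule show that the first equation
of \eqref{SYS} holds in $\H^{-1}$ for almost every $t$. Thus $S(t)$ is the
semigroup of \cite{CMP,CMP2}.

\begin{lemma}
\label{CONT}
Assume {\rm(C1)}. Let $z_1$ solve \eqref{INT}, and let $z_2$ solve \eqref{INT}
with $h+\tilde h(t)$ in place of $h$, where $\tilde h$ is continuous and bounded
in $\H^{-1}$. If both stay in a given bounded subset of $\HH$, then
$$\|z_1(t)-z_2(t)\|_\HH\leq c\e^{\varkappa t}
\Big[\|z_1(0)-z_2(0)\|_\HH+\sup_{\tau\geq0}\|\tilde h(\tau)\|_{-1}\Big],$$
with $c$ and $\varkappa>0$ depending only on that set.
\end{lemma}

\begin{proof}
By \eqref{INT} and \eqref{MON}, the difference $\bar z=z_1-z_2$ satisfies
$$\|\bar z(t)\|_\HH\leq c\|\bar z(0)\|_\HH
+c\int_0^t\big[\|\bar z(\tau)\|_\HH+\|\tilde h(\tau)\|_{-1}\big]\,\d\tau,$$
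and the Gronwall lemma applies.
\end{proof}

The functional $W$ is $\C^1$ on $\H^1$, with $W'(u)=Au+f(u)-h$. The set of
equilibria of $S(t)$ is
$$\SSS=\{(u,0,0):W'(u)=0\}.$$
Despite the critical growth of $f$, the Palais--Smale condition holds.

\begin{lemma}
\label{PS}
The functional $W$ attains its minimum. If $W'(u_n)\to0$ in $\H^{-1}$, then a
subsequence of $u_n$ converges in $\H^1$ to a critical point of $W$.
In particular, $\SSS$ is nonempty and compact.
\end{lemma}

\begin{proof}
By \eqref{LOW}, Fatou's lemma and the compactness of $\H^1\subset\H$, the
functional $W$ is coercive and weakly lower semicontinuous, so it has a
minimizer. Let $W'(u_n)\to0$. Testing with $u_n$ and using \eqref{LOW}, we see
that $u_n$ is bounded in $\H^1$. Along a subsequence, $u_n\to u$ weakly in
$\H^1$, strongly in $\H$ and almost everywhere. Then $f(u_n)\to f(u)$ weakly in
$L^{6/5}$, whence $W'(u)=0$. Fatou's lemma, applied to
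$f(u_n)u_n+\lambda_1u_n^2+c\geq0$, gives
\begin{align*}
\limsup_{n\to\infty}\|u_n\|_1^2&=\l h,u\r-\liminf_{n\to\infty}\l f(u_n),u_n\r\\
&\leq\l h,u\r-\l f(u),u\r=\|u\|_1^2.
\end{align*}
So the convergence is strong.
\end{proof}

\begin{proposition}
\label{GS}
Assume {\rm(C2)} and {\rm(C3)}. If $\LL(S(t)z_0)$ is constant, then
$z_0\in\SSS$. Thus $S(t)$ is a gradient system with Lyapunov functional $\LL$.
\end{proposition}

\begin{proof}
By \eqref{EN}, $D=0$ almost everywhere. If $\alpha>0$, then $v\equiv0$.
If $\mu$ is not arithmetic, then $\m\neq0$, and by continuity $u(t+s)=u(t)$ for
all $t\geq0$ and all $s$ in the support of $\m$. On $[0,\infty)$, therefore, $u$
agrees with a continuous periodic function whose group of periods contains this
support. By \eqref{GROUP}, again $v\equiv0$. In both cases
$\eta^t=\Sigma(t)\eta_0$ has constant norm, and Lemma~\ref{SHIFT} gives
$\eta_0=0$. Finally, $W'(u_0)=0$ by \eqref{INT}.
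\end{proof}

\section{Dissipativity}
\label{SecABS}

\noindent
Throughout this section we assume (C1)--(C3). The following theorem is the
basis of all the later estimates.

\begin{theorem}
\label{AVG}
Let $\B\subset\HH$ be bounded. For every $\eps>0$ there is $c_\eps\geq0$ such that
$$\int_\tau^t\dist(S(y)z,\SSS)\,\d y\leq\eps(t-\tau)+c_\eps$$
for all $z\in\B$ and $t\geq\tau\geq0$.
\end{theorem}

\begin{proof}
By \eqref{UNI} we may replace $\B$ by $\bigcup_{t\geq0}S(t)\B$, and then it
suffices to consider $\tau=0$. For a nonnegative function $\phi=\phi_z(t)$
depending on $z\in\B$, put
$$\Av[\phi]=\limsup_{\theta\to\infty}\,\sup_{z\in\B}\,\frac1\theta\int_0^\theta\phi_z(t)\,\d t.$$
The claim amounts to $\Av[\dist(S(\cdot)z,\SSS)]=0$. The functional $\Av$ is
monotone and sublinear. On uniformly bounded functions it is unaffected by
translations in time and by changes on a fixed bounded interval.
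By \eqref{UNI} and the Cauchy--Schwarz inequality, $\Av[\sqrt D]=0$.

\smallskip
\noindent{\it Step 1: $\Av[\|v\|_1]=0$.}
This is clear if $\alpha>0$, so assume that $\mu$ is not arithmetic.
For $s\in\R$, let
$$d(s)=\Av\big[\|u(\cdot+|s|)-u(\cdot)\|_1\big].$$
The function $d$ is even, and $d(s)\leq c|s|$. By translation invariance,
$d(s+s')\leq d(s)+d(s')$. Consequently, $\Gamma=\{s:d(s)=0\}$ is a closed
subgroup of $\R$.

Let $s_0>0$ belong to the support of $\m$. For $0<\eps<s_0$, the interval
$J=(s_0-\eps,s_0+\eps)$ satisfies $0<\m(J)<\infty$. For $t\geq2s_0$ and $s\in J$,
$$\|u(t)-u(t-s_0)\|_1\leq\|u(t)-u(t-s)\|_1+c\eps.$$
Averaging over $J$ with respect to $\m$, we find
$$\|u(t)-u(t-s_0)\|_1\leq\sqrt{2D(t)/\m(J)}+c\eps.$$
Thus $d(s_0)\leq c\eps$ for all small $\eps$, that is, $s_0\in\Gamma$.
By \eqref{GROUP}, $\Gamma=\R$. Since $v$ is Lipschitz in time,
$$\|v(t)\|_1\leq\frac1s\|u(t+s)-u(t)\|_1+cs,\quad\forall s>0.$$
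Hence $\Av[\|v\|_1]\leq cs$, and we let $s\to0$.

\smallskip
\noindent{\it Step 2: $\Av[\|\eta\|_\M]=0$.}
This follows from Step 1, because the third line of \eqref{INT} and
Lemma~\ref{SHIFT} give
$$\int_0^\theta\|\eta^t\|_\M\,\d t\leq c+c\int_0^\theta\|v(t)\|_1\,\d t.$$

\smallskip
\noindent{\it Step 3: $\Av[\|W'(u)\|_{-1}]=0$.}
By (C1), $\|P(v)\|_{-1}\leq c\|v\|_1$ along the trajectories. Moreover,
$$\|W'(u(\tau))-W'(u(t))\|_{-1}\leq c\int_t^{t+1}\|v(y)\|_1\,\d y,\quad\forall\tau\in[t,t+1].$$
The second line of \eqref{INT}, written on $[t,t+1]$, therefore yields
$$\|W'(u(t))\|_{-1}\leq c\|v(t)\|_1+c\|v(t+1)\|_1
+c\int_t^{t+1}\big[\|v(y)\|_1+\|\eta^y\|_\M\big]\,\d y,$$
and we apply Steps 1 and 2.

\smallskip
\noindent{\it Step 4: conclusion.}
Let $\eps>0$. By Lemma~\ref{PS}, there is $\delta>0$ such that every $u$ with
$\|W'(u)\|_{-1}\leq\delta$ lies within $\eps$ of a critical point of $W$.
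As the trajectories are uniformly bounded,
$$\dist(S(t)z,\SSS)\leq\eps+\frac c\delta\|W'(u(t))\|_{-1}+\|v(t)\|_1+\|\eta^t\|_\M.$$
So $\Av[\dist(S(\cdot)z,\SSS)]\leq\eps$, and $\eps$ is arbitrary.
\end{proof}

We draw three consequences.

\begin{corollary}
\label{ABS}
There is a bounded set $\BB\subset\HH$ that absorbs every bounded set.
\end{corollary}

\begin{proof}
Let $R_0=\sup\{\LL(\zeta):\dist(\zeta,\SSS)\leq1\}$ and $\BB=\{\LL\leq R_0\}$.
By Theorem~\ref{AVG} with $\eps=\frac12$, every trajectory starting in $\B$
comes within distance $1$ of $\SSS$ before the time $2c_{1/2}+1$.
By \eqref{EN}, it stays in $\BB$ afterwards.
\end{proof}

Let $L(t)$ be the linear semigroup on $\HH$ associated with
$$\pt u=w,\qquad\pt w=-\alpha w-u-\int_0^\infty\mu(s)\eta(s)\,\d s,\qquad
\pt\eta=-\partial_s\eta+w.$$
Its generator is a bounded perturbation of that of $I\oplus I\oplus\Sigma(t)$.

\begin{corollary}
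\label{LIN}
There is $\omega>0$ such that, for all $r\geq0$ and $Y\in\HH^r$,
$$\|L(t)Y\|_{\HH^r}\leq c\e^{-2\omega t}\|Y\|_{\HH^r}.$$
\end{corollary}

\begin{proof}
The linear system is \eqref{INT} with $g=f=h=0$. The proofs of
Theorems~\ref{WP} and~\ref{AVG} apply to it once the $L^{\rho+2}$ terms are
deleted, and now $\LL=\frac12\|\cdot\|_\HH^2$ and $\SSS=\{0\}$. So $L(t)$ is a
contraction, and for $\|Y\|_\HH\leq1$,
$$\theta\|L(\theta)Y\|_\HH\leq\int_0^\theta\|L(t)Y\|_\HH\,\d t\leq\frac\theta4+c.$$
Thus $\|L(\theta)\|\leq\frac12$ for large $\theta$, which settles the case $r=0$.
The general case follows because $A^{-r/2}$, acting on each component, commutes
with $L(t)$ and maps $\HH$ isometrically onto $\HH^r$.
\end{proof}

From now on, $\omega$ is this constant. For a solution and a number $k\geq1$, set
$$\beta_k(t)=\big\|(|u(t)|-k)_+\big\|_{L^6}^4+\|v(t)\|_{L^6}^4.$$

\begin{corollary}
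\label{TAIL}
Let $\B\subset\HH$ be bounded. For every $\eps>0$ there are $k\geq1$ and
$c_\eps\geq0$ such that all solutions starting in $\B$ satisfy
$$\int_\tau^t\beta_k(y)\,\d y\leq\eps(t-\tau)+c_\eps,\quad\forall t\geq\tau\geq0.$$
\end{corollary}

\begin{proof}
The function $y\mapsto(|y|-k)_+$ is $1$-Lipschitz. Hence, by \eqref{UNI},
$$\beta_k(t)\leq c\,\dist(S(t)z,\SSS)+c\sup_{(u^\star,0,0)\in\SSS}\big\|(|u^\star|-k)_+\big\|_{L^6},$$
with $c$ independent of $k$. The supremum tends to $0$ as $k\to\infty$, because
$\SSS$ is compact. It remains to apply Theorem~\ref{AVG}.
\end{proof}

\section{Main Results}
\label{SecMS}

\noindent
A {\it global attractor} is a compact subset $\A$ of the phase space that
attracts all bounded sets and satisfies $S(t)\A=\A$ for $t\geq0$.
An {\it exponential attractor} is a compact set $\EE\subset\HH$ of finite
fractal (upper box-counting) dimension, with $S(t)\EE\subset\EE$ for $t\geq0$,
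such that
$$\dist(S(t)\B,\EE)\leq c_\B\,\e^{-\omega_0t}$$
for every bounded $\B\subset\HH$, where $\omega_0>0$ does not depend on $\B$.

\begin{theorem}
\label{EXP}
Assume {\rm(C1)--(C3)}. Then $S(t)$ has an exponential attractor $\EE$, which is
bounded in $\HH^1$.
\end{theorem}

\begin{theorem}
\label{GLOB}
Assume {\rm(C1)--(C3)}. Then $S(t)$ has a global attractor $\A\subset\EE$, equal
to the unstable set of $\SSS$. Moreover, $\A$ is compact and has finite fractal
dimension in the norm of $\HH^1$.
\end{theorem}

The space $\HH^1$ cannot be replaced by $\HH^{1+r}$ with $r>0$. Indeed, an
equilibrium satisfies $Au^\star=h-f(u^\star)$ with $f(u^\star)\in\H^1$, while $h$
need not belong to $\H^r$.

The converse holds in a strong form, in which attraction is required only in
the norm of $\HH$.

\begin{theorem}
\label{NEG}
In each of the following cases, no compact subset of $\HH$ attracts all bounded
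subsets of $\X$ in the norm of $\HH$:
\begin{itemize}
\item[(i)] {\rm(C1)} fails, and $(f,h)$ is any admissible pair;
\item[(ii)] {\rm(C2)} fails, and $(f,h)$ is any admissible pair;
\item[(iii)] {\rm(C1)} holds, {\rm(C3)} fails, $h=0$ and $f(u)=\gamma|u|^\rho u$
for a suitable $\gamma>0$.
\end{itemize}
In particular, $S(t)$ has no global attractor in $\X$.
\end{theorem}

Since the pair in (iii) is admissible, these three theorems imply
Theorem~\ref{MAIN}.

\begin{remark}
Conditions (C1) and (C2) are necessary for each individual pair $(f,h)$.
When (C3) fails, we claim only that some admissible pair has no attractor.
\end{remark}

\section{The Momentum Formulation}
\label{SecMOM}

\noindent
Conditions (C1)--(C3) are in force in Sections~\ref{SecMOM}--\ref{SecEXP}.
We introduce the variable
$$w=A^{-1}P(v)=v+A^{-1}g(v)$$
and the map $\Pi(u,v,\eta)=(u,w,\eta)$. This is a bijection of $\HH$, Lipschitz
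on bounded sets, and its inverse is $1$-Lipschitz by \eqref{MON}.
The linear operator
$$N(\varphi,\psi)=-\big(A^{-1}\varphi,\;A^{-1}(\psi-\alpha\varphi),\;A^{-1}\varphi\big)$$
is bounded from $\H^{r-1}\times\H^{r-1}$ into $\HH^r$. Substitute
$v=w-A^{-1}g(v)$ in \eqref{INT}. By variation of constants, $Z(t)=\Pi S(t)z$
satisfies
\begin{equation}
\label{DUH}
Z(t)=L(t)Z(0)+\int_0^tL(t-\tau)N\big(g(v(\tau)),f(u(\tau))-h\big)\,\d\tau.
\end{equation}

To recover $v$ from $w$ we use the operators
$$G_a=(A+a)^{-1}A,\qquad0\leq a\in L^{3/2}(\Omega).$$
By the Lax--Milgram lemma, $G_a$ is well defined on $\H^1$, with norm at most
$1$. By the resolvent identity, it depends continuously on $a\in L^{3/2}$ in the
operator norm. Note that
\begin{equation}
\label{VW}
v=G_aw\qquad\text{for}\qquad a=\frac{|v|^\rho}{\rho+1}.
\end{equation}
Thanks to the sign of $a$, the next estimate requires no smallness.

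\begin{lemma}
\label{ELL}
For $3<p<\infty$ there is $c_p>0$ such that
$$\|G_ay\|_{L^p}\leq c_p\big(1+\|a\|_{L^{3/2}}\big)\|y\|_{L^p},
\quad\forall y\in\H^1\cap L^p(\Omega).$$
\end{lemma}

\begin{proof}
The function $\xi=y-G_ay\in\H^1$ solves $(A+a)\xi=ay\in L^{6/5}$.
Let $\xi_0=A^{-1}(a|y|)\geq0$. Then
$$(A+a)(\xi_0\pm\xi)=a(|y|\pm y)+a\xi_0\geq0.$$
Testing with the negative part of $\xi_0\pm\xi$ gives $|\xi|\leq\xi_0$.
The Green function of $A$ is dominated by the Newtonian kernel. Hence, with
$\frac1q=\frac1p+\frac23<1$, the Hardy--Littlewood--Sobolev and H\"older
inequalities yield
$\|\xi_0\|_{L^p}\leq c\|ay\|_{L^q}\leq c\|a\|_{L^{3/2}}\|y\|_{L^p}$.
\end{proof}

\begin{corollary}
\label{PI}
Both $\Pi$ and $\Pi^{-1}$ map bounded subsets of $\HH^1$ into bounded subsets
of $\HH^1$.
\end{corollary}

\begin{proof}
If either $v$ or $w$ is bounded in $\H^2$, then $v$ is bounded in $L^{10}$.
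In the second case this follows from $\|v\|_1\leq\|w\|_1$, \eqref{VW} and
Lemma~\ref{ELL}. So $A(w-v)=g(v)$ is bounded in $\H$.
\end{proof}

We can now prove a quasi-stability estimate in the sense of Chueshov and
Lasiecka \cite{CL}.

\begin{proposition}
\label{QS}
Let $\B\subset\HH$ be bounded. For $z_1,z_2\in\B$, write
$$\bar Z(t)=(\bar u(t),\bar w(t),\bar\eta^t)=\Pi S(t)z_1-\Pi S(t)z_2.$$
Then
$$\|S(t)z_1-S(t)z_2\|_\HH\leq c\e^{-\omega t}\|z_1-z_2\|_\HH
+c\sup_{\tau\in[0,t]}\big[\|\bar u(\tau)\|_{L^4}+\|\bar w(\tau)\|_{L^4}\big].$$
\end{proposition}

\begin{proof}
Let $(u_i,v_i,\eta_i)$ be the two solutions, and let $\beta$ be the sum of their
functions $\beta_k$. Until $k$ is fixed, $c$ does not depend on it.
Since $|u_i|\leq k+(|u_i|-k)_+$, condition \eqref{GROW} and the embedding
$L^{6/5}\subset\H^{-1}$ give
$$\|f(u_1)-f(u_2)\|_{-1}\leq c\beta\|\bar u\|_1+ck^4\|\bar u\|_{L^4}.$$
With $\bar v=v_1-v_2$, we have $g(v_1)-g(v_2)=\bar a\bar v$, where
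$$0\leq\bar a=\int_0^1|v_2+y\bar v|^\rho\,\d y\leq1+|v_1|^4+|v_2|^4.$$
Hence $\bar v=G_{\bar a}\bar w$, and Lemma~\ref{ELL} with $p=4$ gives
$$\|g(v_1)-g(v_2)\|_{-1}\leq c\beta\|\bar v\|_1+c\|\bar v\|_{L^4}
\leq c\beta\|\bar w\|_1+c\|\bar w\|_{L^4}.$$
From \eqref{DUH} and Corollary~\ref{LIN} we obtain
\begin{align*}
\|\bar Z(t)\|_\HH&\leq c\e^{-2\omega t}\|\bar Z(0)\|_\HH\\
&\quad+\int_0^t\e^{-2\omega(t-\tau)}
\big[c\beta\|\bar Z\|_\HH+ck^4\big(\|\bar u\|_{L^4}+\|\bar w\|_{L^4}\big)\big]\,\d\tau.
\end{align*}
By Corollary~\ref{TAIL}, we can fix $k$ and $c'$, depending only on $\B$, such
that $\int_\tau^tc\beta\leq\omega(t-\tau)+c'$. The claim follows from
Lemma~\ref{GRON} and the Lipschitz properties of $\Pi$ and $\Pi^{-1}$.
\end{proof}

\section{Optimal Regularity}
\label{SecREG}

\noindent
For $R>0$, let $\K(R)$ be the set of those $z=(u,v,\eta)$ with
$\|z\|_{\HH^1}\leq R$ for which $\eta$ has a representative satisfying
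$$\eta(0)=0,\qquad\|\eta(s)-\eta(s')\|_1\leq R|s-s'|,\quad\forall s,s'\geq0.$$
By Lemma~\ref{COMP}, this set is compact in $\HH$.

\begin{proposition}
\label{REG}
The following hold.
\begin{itemize}
\item[(i)] For every bounded $\B\subset\HH$ there is $R>0$ such that
$$\dist(S(t)\B,\K(R))\leq c\e^{-\omega t}.$$
\item[(ii)] For every $R>0$ there is $R'>0$ such that $S(t)\K(R)\subset\K(R')$
for all $t\geq0$. Moreover,
$$\|S(t)z-S(\tau)z\|_\HH\leq c|t-\tau|,\quad\forall z\in\K(R),\ \forall t,\tau\geq0.$$
\end{itemize}
\end{proposition}

The first step is a gain of $\frac15$ of a derivative. This exponent is chosen
because
\begin{equation}
\label{SOB}
\H^{6/5}\subset L^{10}(\Omega),\qquad L^{30/23}(\Omega)\subset\H^{-4/5},\qquad
\frac{23}{30}=\frac23+\frac1{10},
\end{equation}
and because $f$ and $g$ map bounded subsets of $L^{10}$ into bounded subsets of
$\H$. All the integrands below are continuous in $\HH$. When locally bounded in
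$\HH^r$, they are weakly continuous there, hence locally Bochner integrable in
$\HH^r$.

\begin{lemma}
\label{SPLIT}
Let $\B\subset\HH$ be bounded. For $z\in\B$, the function $Z(t)=\Pi S(t)z$ is the
sum of two functions $Z_1,Z_2\in\C([0,\infty),\HH)$ such that
$$\|Z_1(t)\|_{\HH^r}\leq c\e^{-\omega t}\|Z(0)\|_{\HH^r},\qquad\|Z_2(t)\|_{\HH^{1/5}}\leq c.$$
The first estimate holds for $r=0$, and also for $r=\frac15$ if
$Z(0)\in\HH^{1/5}$.
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be continuous, equal to $0$ on $[-2,2]$ and to $1$ outside
$[-3,3]$. For $k\geq1$, define along the solution
$$a=\frac{|v|^\rho}{\rho+1},\qquad b_1=\chi\Big(\frac uk\Big)\frac{f(u)}u,\qquad b_2=\chi(v)a.$$
These functions are continuous in time with values in $L^{3/2}$, and
$\|a\|_{L^{3/2}}\leq c$. On the set where $|u|\geq2k$ we have
$1\leq|u|\leq2(|u|-k)$. Therefore $|b_1|\leq c(|u|-k)_+^4$, while
$0\leq b_2\leq|v|^4$. Thus
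\begin{equation}
\label{POT}
\|b_1(t)\|_{L^{3/2}}+\|b_2(t)\|_{L^{3/2}}\leq c\beta_k(t),
\end{equation}
with $c$ independent of $k$. By \eqref{VW},
$$f(u)=b_1u+f_*,\qquad g(v)=b_2G_aw+g_*,\qquad|f_*|+|g_*|\leq ck^5.$$
For $Y=(y_1,y_2,y_3)\in\HH$, set
$$\Lambda(t)Y=N\big(b_2(t)G_{a(t)}y_2,\;b_1(t)y_1\big).$$
The linear operator $\Lambda(t)$ on $\HH$ is norm continuous in $t$. We claim that
\begin{equation}
\label{LAM}
\|\Lambda(t)Y\|_{\HH^r}\leq c\beta_k(t)\|Y\|_{\HH^r},\qquad r=0,\tfrac15,
\end{equation}
with $c$ independent of $k$. Indeed, \eqref{SOB}, \eqref{POT} and
Lemma~\ref{ELL} give
\begin{align*}
\|\Lambda Y\|_{\HH^{1/5}}
&\leq c\|b_2\|_{L^{3/2}}\|G_ay_2\|_{L^{10}}+c\|b_1\|_{L^{3/2}}\|y_1\|_{L^{10}}\\
&\leq c\beta_k\big(\|y_2\|_{6/5}+\|y_1\|_{6/5}\big).
\end{align*}
The case $r=0$ is the same, with $L^6$ in place of $L^{10}$.

Now let $Z_1$ and $Z_2$ solve the linear equations
\begin{align*}
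Z_1(t)&=L(t)Z(0)+\int_0^tL(t-\tau)\Lambda(\tau)Z_1(\tau)\,\d\tau,\\
Z_2(t)&=\int_0^tL(t-\tau)\big[\Lambda(\tau)Z_2(\tau)+N(g_*(\tau),f_*(\tau)-h)\big]\,\d\tau.
\end{align*}
Here $\|N(g_*,f_*-h)\|_{\HH^1}\leq ck^5$. By \eqref{LAM} and Picard iteration,
each equation has a unique solution continuous in $\HH$. For the same reason
$Z_2$ is continuous in $\HH^{1/5}$, and so is $Z_1$ if $Z(0)\in\HH^{1/5}$.
By \eqref{DUH} and uniqueness, $Z=Z_1+Z_2$. Finally, by Corollary~\ref{TAIL} we
can fix $k$ so that the coefficient in \eqref{LAM}, multiplied by the constant
of Corollary~\ref{LIN}, satisfies the hypothesis of Lemma~\ref{GRON} uniformly
in $z\in\B$. That lemma gives both estimates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{REG}]
(i) Write $Z_2=(u_2,w_2,\eta_2)$ and $v_2=G_aw_2$, with $a$ as in the preceding
proof. By Lemmas~\ref{ELL} and~\ref{SPLIT}, $u_2$ and $v_2$ are bounded in
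$\H^1\cap L^{10}$. Since $v-v_2=G_a(w-w_2)$, we also have
$$\|u-u_2\|_1+\|v-v_2\|_1\leq c\e^{-\omega t}.$$
Consequently, $f(u_2)$ and $g(v_2)$ are bounded in $\H$, and
$$\|f(u)-f(u_2)\|_{-1}+\|g(v)-g(v_2)\|_{-1}\leq c\e^{-\omega t}.$$
Define
$$Z_3(t)=(u_3(t),w_3(t),\eta_3^t)=\int_0^tL(t-\tau)N\big(g(v_2(\tau)),f(u_2(\tau))-h\big)\,\d\tau.$$
Corollary~\ref{LIN} and \eqref{DUH} give
$$\|Z_3(t)\|_{\HH^1}\leq c,\qquad\|Z(t)-Z_3(t)\|_\HH\leq c\e^{-\omega t}.$$
The derivative $\pt u_3=w_3-A^{-1}g(v_2)$ is bounded in $\H^1$. As the first and
third components of $N$ coincide,
$\eta_3^t=\int_0^t\Sigma(t-\tau)\pt u_3(\tau)\,\d\tau$, that is,
$$\eta_3^t(s)=u_3(t)-u_3((t-s)_+).$$
This function of $s$ vanishes at $0$ and is Lipschitz in $\H^1$, uniformly in
$t$. By Corollary~\ref{PI}, $\Pi^{-1}Z_3(t)\in\K(R)$ for some $R$ depending only
on $\B$. Since $\Pi^{-1}$ is $1$-Lipschitz, (i) follows.

(ii) Apply Lemma~\ref{SPLIT} with $\B=\K(R)$. By Corollary~\ref{PI}, $Z(0)$ is
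bounded in $\HH^1$, so $Z(t)$ is bounded in $\HH^{1/5}$. Then $u$ and $v=G_aw$
are bounded in $L^{10}$, and $f(u)$ and $g(v)$ are bounded in $\H$.
By \eqref{DUH} and Corollary~\ref{LIN}, $Z(t)$ is bounded in $\HH^1$.
By Corollary~\ref{PI}, so is $S(t)z$.

For $z\in\K(R)$, the extension of $u$ in \eqref{REP} is Lipschitz from $\R$ into
$\H^1$, with a constant depending only on $R$. Hence $\eta^t(s)=u(t)-u(t-s)$ is
uniformly Lipschitz in both $s$ and $t$. Together with \eqref{UNI}, this proves
both assertions.
\end{proof}

\section{Existence of the Attractors}
\label{SecEXP}

\begin{proof}[Proof of Theorem~\ref{EXP}]
Let $\BB$ be the absorbing set of Corollary~\ref{ABS}, and let $R$ correspond to
it in Proposition~\ref{REG}(i). Let $\KK$ be the closure in $\HH$ of
$\bigcup_{t\geq0}S(t)\K(R)$. By Proposition~\ref{REG}(ii), $\KK\subset\K(R')$ for
some $R'$. Thus $\KK$ is compact in $\HH$, bounded in $\HH^1$ and positively
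invariant, and
\begin{equation}
\label{ATT1}
\dist(S(t)\BB,\KK)\leq c\e^{-\omega t}.
\end{equation}

Apply Proposition~\ref{QS} with $\B=\KK$, call $c_*$ its constant, and fix
$t_*>0$ with $c_*\e^{-\omega t_*}\leq\frac14$. By Lemma~\ref{CONT} and
Proposition~\ref{REG}(ii), the map $(t,z)\mapsto S(t)z$ is Lipschitz on
$[0,t_*]\times\KK$. By the Arzel\`a--Ascoli theorem, the embedding
$$X_1=\C^1([0,t_*],\H^1\times\H^1)\subset X_0=\C([0,t_*],L^4\times L^4)$$
is compact. Define $\Xi:\KK\to X_1$ by $\Xi z=c_*(u,w)|_{[0,t_*]}$.
Since $\pt u=v$ and $\pt w=-A^{-1}\Phi(S(t)z)$, Lemma~\ref{CONT} shows that $\Xi$
is Lipschitz. Proposition~\ref{QS} now reads
$$\|S(t_*)z_1-S(t_*)z_2\|_\HH\leq\frac14\|z_1-z_2\|_\HH+\|\Xi z_1-\Xi z_2\|_{X_0}.$$
Lemma~\ref{COVER} provides a compact, positively invariant set $\EE\subset\KK$ of
finite fractal dimension, and a number $\omega_1>0$, such that
\begin{equation}
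\label{ATT2}
\dist(S(t)\KK,\EE)\leq c\e^{-\omega_1t}.
\end{equation}

We finish with the transitivity argument of \cite{FGMZ}. For $0\leq\tau\leq t$,
estimates \eqref{ATT1}, \eqref{ATT2} and Lemma~\ref{CONT} give
$$\dist(S(t)\BB,\EE)\leq c\e^{\varkappa\tau}\e^{-\omega(t-\tau)}+c\e^{-\omega_1\tau}.$$
For $\tau=\omega t/(\varkappa+\omega+\omega_1)$ the right-hand side is
$c\e^{-\omega_0t}$, with $\omega_0=\omega\omega_1/(\varkappa+\omega+\omega_1)$.
Since $\BB$ is absorbing, the same rate holds for every bounded set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GLOB}]
We use two classical facts \cite{BV,HAL}. A continuous semigroup with a compact
attracting set has a global attractor, contained in that set. For a gradient
system, the global attractor is the unstable set of the equilibria.
By Theorem~\ref{EXP} and Proposition~\ref{GS}, only the last assertion remains.

On $\A$, the components $u$ and $v$ are bounded in $\H^2\subset L^\infty$.
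So two solutions starting at $z_1,z_2\in\A$ satisfy, by Lemma~\ref{CONT},
$$\|f(u_1)-f(u_2)\|+\|g(v_1)-g(v_2)\|\leq c\e^{\varkappa t}\|z_1-z_2\|_\HH.$$
Using \eqref{DUH} in $\HH^1$ and $v=w-A^{-1}g(v)$, we get
$$\|S(t)z_1-S(t)z_2\|_{\HH^1}\leq c\e^{-2\omega t}+c\e^{\varkappa t}\|z_1-z_2\|_\HH.$$
Let $d$ exceed the fractal dimension of $\A$ in $\HH$. For every $t\geq0$, the
set $\A$ is a union of at most $c\e^{d(\varkappa+2\omega)t}$ sets of
$\HH$-diameter at most $\e^{-(\varkappa+2\omega)t}$. Their images under $S(t)$
cover $\A$ and have $\HH^1$-diameter at most $c\e^{-2\omega t}$. Thus $\A$ has
finite fractal dimension in $\HH^1$. Being closed and totally bounded in
$\HH^1$, it is compact there.
\end{proof}

\section{Necessity of the Conditions}
\label{SecNEC}

\noindent
We prove Theorem~\ref{NEG} by contradiction. Throughout the section, $\C_0$ is a
compact subset of $\HH$ such that $\dist(S(t)\B,\C_0)\to0$ for every bounded
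$\B\subset\X$. In particular,
\begin{equation}
\label{AC}
\begin{gathered}
\text{if $z_n$ is bounded in $\X$ and $t_n\to\infty$,}\\
\text{then $S(t_n)z_n$ is precompact in $\HH$.}
\end{gathered}
\end{equation}
We may assume that $0\in\Omega$.

\subsection{Supercritical densities}
When $\rho>4$, a concentrated velocity carries so much momentum that the forces
need an arbitrarily long time to change it.

\begin{proof}[Proof of Theorem~\ref{NEG}{\rm(i)}]
Let $p=\rho+2>6$, with conjugate exponent $p'$. Take a smooth $\phi$, supported
in a ball about $0$ contained in $\Omega$, with $\|\phi\|_{L^p}=1$. Put
$$\phi_n(\x)=n^{3/p}\phi(n\x),\qquad\psi_n=|\phi_n|^\rho\phi_n,\qquad
t_n=n^{\frac12-\frac3p}\to\infty.$$
Then $\|\phi_n\|_{L^p}=\|\psi_n\|_{L^{p'}}=\l\psi_n,\phi_n\r=1$. The functions
$$t_n\phi_n=n^{1/2}\phi(n\,\cdot)\qquad\text{and}\qquad
t_n^{-1}\psi_n=n^{5/2}(|\phi|^\rho\phi)(n\,\cdot)$$
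are bounded in $\H^1$ and in $L^{6/5}$, respectively, and their supports shrink
to a point. Hence
\begin{equation}
\label{WEAK}
t_n\phi_n\rightharpoonup0\ \text{ in }\H^1,\qquad
t_n^{-1}\psi_n\rightharpoonup0\ \text{ in }\H^{-1},\qquad\|\phi_n\|_1\to0.
\end{equation}
Let $u^\star$ minimize $W$. The data $z_n=(u^\star,\phi_n,0)$ form a bounded set
$\B\subset\X$. Write $S(t)z_n=(u_n,v_n,\eta_n)$ and $\xi_n=|v_n|^\rho v_n$.
Below, $o(1)$ denotes a quantity that vanishes as $n\to\infty$, uniformly for
$t\in[0,t_n]$.

By \eqref{EN} and the choice of $u^\star$, we have
$\T(v_n(t))\leq\T(\phi_n)=\frac1p+o(1)$. Therefore
\begin{equation}
\label{UP}
\|\xi_n(t)\|_{L^{p'}}^{p'}=\|v_n(t)\|_{L^p}^p\leq1+o(1).
\end{equation}
On the other hand, by \eqref{INT} and the Lipschitz property of $\Phi$, for
$t\in[0,t_n]$,
\begin{align*}
|\l P(v_n(t))-P(\phi_n),\phi_n\r|
&\leq\frac1{t_n}\int_0^{t_n}|\l\Phi(S(\tau)z_n),t_n\phi_n\r|\,\d\tau\\
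&\leq\sup_{\zeta\in\C_0}|\l\Phi(\zeta),t_n\phi_n\r|
+\frac c{t_n}\int_0^{t_n}\dist(S(\tau)\B,\C_0)\,\d\tau.
\end{align*}
The supremum tends to $0$ by \eqref{WEAK}, since $\Phi(\C_0)$ is compact in
$\H^{-1}$. The last term tends to $0$ because $\C_0$ attracts $\B$.
As $\l v_n-\phi_n,\phi_n\r_1=o(1)$, we conclude that
$\l\xi_n(t),\phi_n\r=1+o(1)$. Thus
$$\|\xi_n(t)+\psi_n\|_{L^{p'}}\geq\l\xi_n(t)+\psi_n,\phi_n\r=2+o(1).$$
By \eqref{UP} and the uniform convexity of $L^{p'}$, it follows that
$\|\xi_n(t)-\psi_n\|_{L^{p'}}=o(1)$. Consequently,
$$\l\psi_n,v_n(t)\r=\l\xi_n(t),v_n(t)\r+o(1)=\|\xi_n(t)\|_{L^{p'}}^{p'}+o(1)=1+o(1).$$
Averaging over $[0,t_n]$, we arrive at
$$\l t_n^{-1}\psi_n,u_n(t_n)-u^\star\r\to1.$$
But $u_n(t_n)$ is precompact in $\H^1$ by \eqref{AC}, so \eqref{WEAK} forces this
limit to be $0$.
\end{proof}

\subsection{Slowly fading memory}
Here the obstruction is the same as in the linear theory \cite{CHEP}.

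\begin{proof}[Proof of Theorem~\ref{NEG}{\rm(ii)}]
By Lemma~\ref{SHIFT}, there are $\eta_n\in\M$ with $\|\eta_n\|_\M=1$ and
$\|\Sigma(n)\eta_n\|_\M\geq\frac12$. Let $(u_n,v_n,\xi_n)=S(n)(0,0,\eta_n)$.
By \eqref{REP}, $\xi_n(s)=\eta_n(s-n)+u_n$ for $s>n$, and by \eqref{UNI},
$\|u_n\|_1\leq c$. Hence
$$\|\mathbf 1_{(n,\infty)}\xi_n\|_\M\geq\frac12-c\Big(\int_n^\infty\mu(s)\,\d s\Big)^{1/2}\to\frac12.$$
However, $\xi_n$ is precompact in $\M$ by \eqref{AC}, so the left-hand side
tends to $0$.
\end{proof}

\subsection{Arithmetic kernels}
Let $\rho\leq4$ and $\alpha=0$, and let $\mu$ be constant on the intervals
$(j\ell,(j+1)\ell)$. Motions of period $\ell$ dissipate no energy, and we look
for them by separation of variables. Set $b=1$ if $\rho>0$, and $b=1/\lambda_1$
if $\rho=0$.

\begin{lemma}
\label{ODE}
For some $\gamma>0$, the solution of
$$(1+b|y'|^\rho)y''+(1+\kappa)y+b\gamma|y|^\rho y=0,\qquad y(0)=0,\quad y'(0)=1,$$
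is $\ell$-periodic and has mean zero.
\end{lemma}

\begin{proof}
In the variables $y$ and $y'+bg(y')$, the equation is a locally Lipschitz planar
system. Its solution satisfies $E_1(y')+E_2(y)=E_1(1)$, where
$$E_1(s)=\frac{s^2}2+\frac{b|s|^{\rho+2}}{\rho+2},\qquad
E_2(s)=\frac{(1+\kappa)s^2}2+\frac{b\gamma|s|^{\rho+2}}{\rho+2}.$$
This level set is a closed curve without equilibria, symmetric about both axes.
So $y$ is periodic with mean zero. If $Y>0$ is defined by $E_2(Y)=E_1(1)$, the
period is
$$\tau(\gamma)=4Y\int_0^1\frac{\d s}{E_1^{-1}\big(E_1(1)-E_2(Ys)\big)},$$
where $E_1^{-1}$ is the inverse on $[0,\infty)$. For $s\in[0,1]$ we have
$E_2(Ys)\leq E_1(1)s$ and $E_1(s)\leq E_1(1)s^2$. The integrand is therefore at
most $(1-s)^{-1/2}$. By dominated convergence, $\tau$ is continuous in $\gamma$,
and $0<\tau(\gamma)\leq8Y\to0$ as $\gamma\to\infty$. Hence
$\tau(\gamma)=\ell/j$ for some $\gamma>0$ and some positive integer $j$.
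\end{proof}

\begin{proof}[Proof of Theorem~\ref{NEG}{\rm(iii)}]
Take $\gamma$ and $y$ from Lemma~\ref{ODE}. Since $y$ has zero integral over
every interval of length $\ell$,
$$\int_0^\infty\mu(s)[y(t)-y(t-s)]\,\d s=\kappa y(t).$$
For $U\in\H^1$, consider the $\ell$-periodic function
$$\zeta_U(t)=\big(y(t)U,\;y'(t)U,\;[y(t)-y(t-\cdot)]U\big).$$
By substitution, it solves \eqref{INT} with $f(u)=\gamma|u|^\rho u$ and with the
external force
\begin{equation}
\label{RES}
\tilde h(t)=\big[y''(t)+(1+\kappa)y(t)\big]\big(AU-b^{-1}|U|^\rho U\big).
\end{equation}
The second component of $\zeta_U(0)$ is $U$.

Suppose first that $\rho<4$. Then the equation $AU=b^{-1}|U|^\rho U$ has an
unbounded set of solutions in $\H^1$. For $\rho=0$ these are the multiples of
the first eigenfunction. For $0<\rho<4$, this is the theorem of Ambrosetti and
Rabinowitz on odd, superlinear, subcritical nonlinearities \cite{AR} (see also
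\cite[Theorem 9.38]{RAB}). The corresponding functions $\zeta_U$ form an
unbounded family of periodic orbits of $S(t)$. Each of them must lie in the
compact set $\C_0$, which is impossible.

Suppose now that $\rho=4$. The Aubin--Talenti functions
$$V_n(\x)=n^{1/2}\Big(1+\frac{n^2|\x|^2}3\Big)^{-1/2}$$
solve $-\Delta V_n=V_n^5$ in $\R^3$. Let $U_n=\chi V_n$, where
$\chi\in\C_c^\infty(\Omega)$ equals $1$ near $0$. Away from the origin, $V_n$ and
$\nabla V_n$ are $O(n^{-1/2})$, so $U_n-V_n\to0$ in $H^1(\Omega)$. Therefore
$$\|AU_n-U_n^5\|_{-1}\to0,\qquad U_n\rightharpoonup0\ \text{ in }\H^1,\qquad
\|U_n\|_1\to\|\nabla V_1\|_{L^2(\R^3)}>0.$$
In particular, the data $z_n=\zeta_{U_n}(0)$ form a bounded set $\B\subset\HH$
and have no convergent subsequence. For each fixed integer $j\geq1$,
Lemma~\ref{CONT} and \eqref{RES} give
$$\|S(j\ell)z_n-z_n\|_\HH=\|S(j\ell)z_n-\zeta_{U_n}(j\ell)\|_\HH\to0\quad\text{as }n\to\infty.$$
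Hence
$$\limsup_{n\to\infty}\dist(z_n,\C_0)\leq\dist(S(j\ell)\B,\C_0).$$
Letting $j\to\infty$, we find $\dist(z_n,\C_0)\to0$. So $z_n$ has a convergent
subsequence, a contradiction.
\end{proof}

\section*{Appendix: Some Technical Results}

\subsection*{A.1. A Gronwall lemma}
The following is an integral form of a standard tool (cf.\ \cite{PZe}).

\begin{lemmaA}
\label{GRON}
Let $y,\beta,\phi$ be nonnegative continuous functions on $[0,\infty)$, and let
$\omega>0$ and $c_0,c_1\geq0$. Assume that
$\int_\tau^t\beta\leq\omega(t-\tau)+c_1$ for all $t\geq\tau\geq0$, and that
$$y(t)\leq c_0\e^{-2\omega t}+\int_0^t\e^{-2\omega(t-\tau)}\big[\beta(\tau)y(\tau)+\phi(\tau)\big]\,\d\tau.$$
Then
$$y(t)\leq\e^{c_1}\Big[c_0\e^{-\omega t}+\frac1\omega\sup_{[0,t]}\phi\Big].$$
\end{lemmaA}

\begin{proof}
The right-hand side $Y$ of the assumed inequality satisfies $Y(0)=c_0$ and
$Y'\leq(\beta-2\omega)Y+\phi$. Integrate this, noting that
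$\exp\int_\tau^t(\beta-2\omega)\leq\e^{c_1}\e^{-\omega(t-\tau)}$.
\end{proof}

\subsection*{A.2. Compactness and coverings}
The first lemma is a variant of the compactness criterion of Pata and Zucchi
\cite{PZ}. The second is a version of the constructions in \cite{CL,EMZ}.

\begin{lemmaA}
\label{COMP}
Under {\rm(C2)}, the set $\K(R)$ is compact in $\HH$.
\end{lemmaA}

\begin{proof}
Let $(u_n,v_n,\eta_n)\in\K(R)$. Along a subsequence, $(u_n,v_n)$ converges weakly
in $\H^2\times\H^2$ and strongly in $\H^1\times\H^1$. Apply the
Arzel\`a--Ascoli theorem to each coefficient of $\eta_n(s)$ in the eigenbasis of
$A$. A diagonal subsequence then satisfies $\eta_n(s)\rightharpoonup\eta(s)$ in
$\H^1$ for every $s$, where $\eta$ is $R$-Lipschitz and $\eta(0)=0$.

Let $Q_j$ be the projection onto the first $j$ eigenfunctions, and let
$\lambda_{j+1}$ be the next eigenvalue. We have $\|\eta_n(s)\|_1\leq Rs$, and
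$s^2\mu(s)$ is summable by Lemma~\ref{SHIFT}. By dominated convergence,
$Q_j\eta_n\to Q_j\eta$ in $\M^1$ for every $j$. Hence
$\|\eta\|_{\M^1}\leq\liminf\|\eta_n\|_{\M^1}$, so the limit triple lies in
$\K(R)$. Finally,
$\|(I-Q_j)(\eta_n-\eta)\|_\M\leq2R\lambda_{j+1}^{-1/2}$, whence $\eta_n\to\eta$
in $\M$.
\end{proof}

\begin{lemmaA}
\label{COVER}
Let $\KK\subset\HH$ be nonempty, compact and positively invariant, and let
$(t,z)\mapsto S(t)z$ be Lipschitz on $[0,t_*]\times\KK$ for some $t_*>0$.
Let $X_1\subset X_0$ be a compact embedding of Banach spaces, and let
$\Xi:\KK\to X_1$ be a Lipschitz map such that, on $\KK$,
$$\|S(t_*)z_1-S(t_*)z_2\|_\HH\leq\frac14\|z_1-z_2\|_\HH+\|\Xi z_1-\Xi z_2\|_{X_0}.$$
Then there is a compact, positively invariant set $\EE\subset\KK$ of finite
fractal dimension such that $\dist(S(t)\KK,\EE)\leq c\,2^{-t/t_*}$.
\end{lemmaA}

\begin{proof}
Write $S_*=S(t_*)$. If $E\subset\KK$ has diameter at most $\delta$, then $\Xi E$
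lies in a ball of $X_1$ of radius $c\delta$. This ball is covered by $J$ sets of
$X_0$-diameter at most $\delta/4$, where by scaling $J\geq2$ is independent of
$E$ and $\delta$. So $S_*E$ is a union of at most $J$ sets of diameter at most
$\delta/2$. By induction, $S_*^n\KK$ is a union of at most $J^n$ nonempty sets of
diameter at most $2^{-n}\delta_0$, where $\delta_0$ is the diameter of $\KK$.

Let $E_n$ consist of one point from each of these sets, and let $E_\infty$ be the
closure of $\bigcup_{n,j\geq0}S_*^jE_n$. Then
$$S_*E_\infty\subset E_\infty,\qquad\dist(S_*^n\KK,E_\infty)\leq2^{-n}\delta_0.$$
Given $i\geq1$, the sets $S_*^jE_n$ with $n+j\geq i$ lie in $S_*^i\KK$, and the
others contain at most $i^2J^i$ points in all. Thus $E_\infty$ is covered by
$(i^2+1)J^i$ sets of diameter at most $2^{-i}\delta_0$, and its fractal dimension
is at most $\log_2J$.

The set $\EE=\bigcup_{t\in[0,t_*]}S(t)E_\infty$ is positively invariant. It is a
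Lipschitz image of $[0,t_*]\times E_\infty$, so it is compact and has dimension
at most $1+\log_2J$. For $t=nt_*+\tau$ with $\tau\in[0,t_*)$, the Lipschitz
continuity of $S(\tau)$ gives $\dist(S(t)\KK,\EE)\leq c\,2^{-n}$.
\end{proof}

\end{document}
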